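\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}
\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\te}{\mathfrak t}
\newcommand{\n}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BV}{\mathbb V}
\newcommand{\BM}{\mathbb M}
\newcommand{\Hom}{\operatorname{Hom}}
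\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GR}[2]{\mathsf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Commutative subalgebras and branching]{Commutative subalgebras of $\cU(\g)$ associated with involutions and the branching problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\g_0\oplus\g_1$ be a symmetric decomposition of a semisimple Lie algebra. Panyushev and Yakimova attached to it a Poisson-commutative subalgebra of $\cS(\g)^{\g_0}$ and conjectured that its quantisation separates the $\g_0$-constituents of every irreducible finite-dimensional $\g$-module. We prove this for all indecomposable symmetric pairs except $(\GR F4,\GR C3{+}\GR A1)$ and $(\GR E8,\GR E7{+}\GR A1)$, which remain open. If $\g_0$ has a centre, then the quantisation depends on a parameter, which is taken generic. As a consequence, every simple Lie algebra has bases of Gelfand--Tsetlin type attached to a chain of symmetric subalgebras.
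\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
All Lie algebras and modules below are complex. Let $\sigma$ be an involution of a semisimple Lie algebra $\g$, with eigenspaces $\g_0$ and $\g_1$. We assume that the pair $(\g,\g_0)$ is indecomposable. Let $V$ be an irreducible finite-dimensional $\g$-module and $\n_0$ the nilradical of a Borel subalgebra of $\g_0$. If $\g_0$ is $\gt{gl}_{n-1}\subset\gt{sl}_n$ or $\gt{so}_{n-1}\subset\gt{so}_n$, then $V$ is a multiplicity-free $\g_0$-module, and this leads to the Gelfand--Tsetlin bases. In general, there are multiplicities. The {\it missing label problem\/} asks for natural commuting elements of $\cU(\g)^{\g_0}$ with a {\it simple spectrum\/} on $V^{\n_0}$. This means that $V^{\n_0}$ has a basis of joint eigenvectors with pairwise different eigenvalues.

Panyushev and Yakimova found candidates for the symbols of such elements. A decomposition of $\g$ into two subspaces splits each $H\in\cS(\g)^\g$ into bi-homogeneous components. These components Poisson-commute if the decomposition is symmetric~\cite{PY1} or if both subspaces are subalgebras~\cite{PY2}. In the symmetric case, let $\tilde\cZ$ be the algebra generated by the components and $\cS(\g_0)^{\g_0}$. The involution $\sigma$ is called {\it good\/} unless $(\g,\g_0)$ is one of
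\[
(\GR E6,\GR F4),\quad(\GR E6,\GR D5{+}\BC),\quad(\GR E7,\GR E6{+}\BC),\quad(\GR E8,\GR E7{+}\GR A1).
\]
For a good $\sigma$, the algebra $\tilde\cZ$ is polynomial and is a maximal Poisson-commutative subalgebra of $\cS(\g)^{\g_0}$, see~\cite{PY1}. Conjecture~6.3 of~\cite{PY1} predicts that a quantisation of $\tilde\cZ$ has a simple spectrum on $V^{\n_0}$.

In Section~\ref{s:A}, we define a commutative algebra $\cA\subset\cU(\g)^{\g_0}$ such that $\gr\cA\supset\tilde\cZ$, with equality for good $\sigma$. It is generated by the centre of $\cU(\g_0)$ and a one-point cyclotomic Gaudin algebra in the sense of Vicedo and Young~\cite{VY}, with one more generator for $(\GR E6,\GR F4)$. If $\g_0$ is semisimple, then $\cA$ involves no choices. Otherwise it depends on a parameter $c\in\BC$.

\begin{main}
Suppose that $(\g,\g_0)$ is neither $(\GR F4,\GR C3{+}\GR A1)$ nor $(\GR E8,\GR E7{+}\GR A1)$. If $\g_0$ is semisimple, then $\cA$ has a simple spectrum on $V^{\n_0}$ for every irreducible finite-dimensional $\g$-module $V$. If $\g_0$ has a centre, then the same holds for all $c$ outside a countable set.
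\end{main}

The theorem covers, for instance, $\GR E8\supset\GR D8$, $\GR E7\supset\GR A7$, $\GR E6\supset\GR F4$, and $\GR F4\supset\GR B4$. We do not know whether it holds for the two excluded pairs, see Remark~\ref{r:open}.

For the pairs $(\gt s\oplus\gt s,\gt s)$, the assertion is the simplicity of the spectrum of the two-site Gaudin model. This is due to Mukhin, Tarasov, and Varchenko in type {\sf A}~\cite{MTV} and to Rybnikov in general~\cite{Ry}. Restrictions to Levi subalgebras are treated in~\cite{HKRW} by means of the shift of argument algebras, and our result for $\g_0$ with a centre follows quickly from theirs. For the cyclotomic Gaudin algebras, Bethe vectors are constructed in~\cite{VY}, and a description of the eigenvalues is conjectured in~\cite{LV}.

The substantial case is that of a semisimple $\g_0$, where there is no parameter to vary. Here the Gaudin algebra is diagonalisable on $V$, and we must show that each of its eigenspaces $E$ is a multiplicity-free $\g_0$-module. In general, $E$ is reducible. The proof has three parts.

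1) \ For a suitable principal grading, the top component of $E$ is a line (Theorem~\ref{t:top}). The idea of deducing such a fact from the theorem of Feigin, Frenkel, and Rybnikov~\cite{FFR} on a principal nilpotent shift comes from~\cite{Ry}. If $\g_1$ contains no regular elements, then the shift has to be replaced with a Fock module.

2) \ The character of $E$ satisfies linear relations that come from a Weyl group larger than that of $\g_0$ (Theorem~\ref{t:weyl}). For an inner $\sigma$, they are obtained by comparison with a quantisation of the algebra $\cZ_{\langle\be,\gt u_-\rangle}$ of~\cite{PY2}.

3) \ For a list of {\it basic\/} pairs, no constituent of $E$ occurs more often than the top one (Section~\ref{s:ineq}). The other pairs are reached by passing to Levi subalgebras (Section~\ref{s:end}).

Our reference for affine Lie algebras is~\cite{Kac}.

\section{Preliminaries on the critical level}\label{s:prelim}

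\noindent
We identify $\g$ with $\g^*$ by the Killing form $(\ ,\ )$ and write $X=X_0+X_1$ with $X_i\in\g_i$. Let $\{K_b\}$ be an orthonormal basis of $\g_0$ and $C=\sum_bK_b^2$. Recall that $[\g_1,\g_1]=\g_0$ and that $C$ acts on $\g_1$ as the scalar $1/2$. Throughout, $V$ is an irreducible finite-dimensional $\g$-module.

\subsection{The Feigin--Frenkel centre}
The vacuum module of the affine algebra $\hat\g$ at the critical level is a vertex algebra. It is identified with $\cU(u^{-1}\g[u^{-1}])$ and is spanned by the words $X^1[-m_1]\cdots X^k[-m_k]$, where $X[m]=Xu^m$ and $m_i\ge1$. The {\it conformal weight\/} of this word is $\sum m_i$. Let $\gt z$ be the space of $\g[u]$-invariants, which is the centre of the vertex algebra. By~\cite{FF}, for each homogeneous $H\in\cS(\g)^\g$ of degree $d$, there is $S_H\in\gt z$ of conformal weight $d$ whose symbol is $H[-1]$.

For $\mu\in\g$ and $x\in\BC^\times$, let $\ev_{x,\mu}$ be the homomorphism to $\cU(\g)$ given by
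\[
X[-m]\mapsto x^{-m}X+\delta_{m,1}(\mu,X).
\]
The images $\ev_{x,\mu}(\gt z)$, $x\in\BC^\times$, generate the {\it shift of argument algebra\/} $\mathcal F_\mu$.

\begin{thm}\label{t:known}
{\sf (i)} If $e$ is a principal nilpotent element, then $\mathcal F_e$ has only one eigenline in $V$.

{\sf (ii)} If $\mu$ is semisimple with real eigenvalues, then $\mathcal F_\mu$ has a simple spectrum on $\Hom_{\g^\mu}(V',V)$ for every irreducible $\g^\mu$-module $V'$.
\end{thm}

Part {\sf (i)} holds because $V$ is the regular module of a local Gorenstein quotient of $\mathcal F_e$, see~\cite[Theorem~B and Corollary~2]{FFR}. Part {\sf (ii)} is the simplicity of the spectrum at real boundary points of the De Concini--Procesi space, see~\cite{HKRW}.

\subsection{Twisted modules}
Set $\cL=\bigoplus_{i\in\BZ}\g_{i\bmod2}\,t^i$. Let $\cL_+$ and $\cL_-$ be the parts with $i>0$ and $i<0$. We let $\cL$ act on $V$ through the map $\ev\colon\cU(\cL)\to\cU(\g)$ given by $t=1$. Let $\hat\cL$ be the central extension with
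\[
[Xt^i,Yt^j]=[X,Y]t^{i+j}+\tfrac i4\,\delta_{i,-j}(X,Y)\mathbf 1 .
\]
For a $\g_0$-module $M$, let $\BV(M)=\cU(\cL_+)\otimes M$ be the induced $\hat\cL$-module, where $\cL_-M=0$ and $\mathbf 1$ acts as $1$. It is a $\sigma$-twisted module over the critical vertex algebra~\cite{Li}. The field of $X\in\g_p$ is $X(s)=\sum_i(Xt^i)s^{i/2-1}$. We write $X(s)_+$ for the part with $i>0$ and $X(s)_-$ for the rest.

For $S\in\gt z$, the coefficients of the field $S(s)=Y(S,s)$ commute with $\hat\cL$, with each other, and with all homomorphisms between the modules $\BV(M)$. Let $\gt Z$ be the polynomial algebra on these coefficients, regarded as formal symbols. For any $\cL_+$-module $N$, it acts by precomposition on
\[
\Hom_{\cL_+}(\BV(M),N)=\Hom(M,N).
\]
For $\phi\in\Hom(M,N)$, set $L_X(s)\phi=X(s)_+\circ\phi+s^{-1}\phi\circ X_0$. If $A$ is a linear combination of words, then $A\langle L\rangle$ is the result of the substitution $X[-m]\mapsto\partial^{(m-1)}L_X(s)$, where $\partial^{(k)}=\partial_s^k/k!$.

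\begin{lm}\label{l:formula}
Write $S\in\gt z$ as a combination $S^{(0)}$ of words of conformal weight $d$. There are combinations $S^{(j)}$ of words of conformal weight $d-j$, independent of $M$ and $N$, such that $S(s)$ acts on $\Hom(M,N)$ as $\sum_{j=0}^ds^{-j}S^{(j)}\langle L\rangle$.
\end{lm}
\begin{proof}
For $X\in\g_p$ and $m\ge1$, the twisted Borcherds identity reads
\begin{multline*}
\sum_{j\ge0}\binom{p/2}{j}s^{p/2-j}\,Y(X[j-m]A,s)\\
=\partial^{(m-1)}\bigl(s^{p/2}X(s)_+\bigr)Y(A,s)+Y(A,s)\,\partial^{(m-1)}\bigl(s^{p/2}X(s)_-\bigr).
\end{multline*}
Let $\tilde\phi$ be the extension of $\phi$ to $\BV(M)$, and set $\Phi(A)\phi=\tilde\phi\circ Y(A,s)|_M$. Since $X(s)_-$ acts on $M$ as $X_0/s$, we obtain
\[
\sum_{j\ge0}\binom{p/2}{j}s^{p/2-j}\,\Phi(X[j-m]A)=\partial^{(m-1)}\bigl(s^{p/2}L_X(s)\bigr)\,\Phi(A).
\]
Induction on the conformal weight gives a formula of the required shape for $\Phi(A)$, for every word $A$.
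\end{proof}

On $N=V$, one has
\begin{equation}\label{e:Xplus}
X(s)_+=\frac{X_0+s^{-1/2}X_1}{1-s}.
\end{equation}
Hence $S(s)$ acts as a rational function of $s^{1/2}$. On a finite-dimensional invariant subspace, the values and limits of such a function lie in the span of its Laurent coefficients.

\section{The commutative subalgebra $\cA$}\label{s:A}

\noindent
If $\g_0$ is semisimple, let $M$ be the trivial module $\BC$. Otherwise $\g_0=\g^\mu$ for a semisimple $\mu$ with real eigenvalues, and we let $M$ be the character $c(\mu,\cdot)$ with $c\in\BC$. In both cases, $\BV(M)=\cU(\cL_+){\cdot}1$. For $z\in\gt Z$, write $z{\cdot}1=v_z{\cdot}1$. The elements $v_z$ form a commutative subalgebra $\cB\subset\cU(\cL_+)^{\g_0}$, and $z$ acts on $\Hom(M,N)=N$ as $v_z$. An inner automorphism of $\g$ that commutes with $\sigma$ and preserves $M$ fixes each $v_z$, because it fixes $\gt z$ pointwise.

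\begin{df}
Let $\cA\subset\cU(\g)^{\g_0}$ be the algebra generated by $\ev(\cB)$ and the centre of $\cU(\g_0)$.
\end{df}

\begin{prop}\label{p:gr}
We have $\tilde\cZ\subset\gr\cA$. If $\sigma$ is good, then $\gr\cA=\tilde\cZ$ and $\cA$ is a maximal commutative subalgebra of\/ $\cU(\g)^{\g_0}$.
\end{prop}
\begin{proof}
Let $H=\sum_iH_{d-i,i}$ be the bi-homogeneous decomposition, where $i$ is the degree in $\g_1$. By Lemma~\ref{l:formula} and~\eqref{e:Xplus}, the image of $S_H(s){\cdot}1$ under $\ev$ has the symbol $(1-s)^{-d}\sum_is^{-i/2}H_{d-i,i}$. This gives the inclusion. The rest follows from the maximality of $\tilde\cZ$.
\end{proof}

{\bf Convention 1.} From here until Section~\ref{ss:herm}, $\g_0$ is semisimple.

Let $\cC$ be the set of $v\in\cU(\cL_+)^{\g_0}$ such that $\cL_-v{\cdot}1=0$ in $\BV(\BC)$. It contains each $v_z$. The right multiplication by $v\in\cC$ is an endomorphism of $\BV(\BC)$, hence $[\cC,v_z]=0$. For $X\in\g_1$, let $\delta_X$ be the derivation of $\cU(\cL_+)$ such that $\delta_X(Yt)=(X,Y)$ and $\delta_X(Yt^i)=0$ for $i>1$.

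\begin{lm}\label{l:star}
For $v\in\cU(\cL_+)^{\g_0}$ and $X\in\g_1$, the element
\begin{equation}\label{e:star}
D_Xv=[Xt^{-1},v]-\tfrac12[C,\delta_Xv]
\end{equation}
of\/ $\cU(\cL)$ lies in $\cU(\cL_+)$, and $Xt^{-1}v{\cdot}1=D_Xv{\cdot}1$. Hence $v\in\cC$ if and only if $D_Xv=0$ for all $X\in\g_1$.
\end{lm}
\begin{proof}
Compute $[Xt^{-1},v]$ in $\cU(\cL)$ and move the factors from $\g_0$ to the right. Since $[X,Y]=\sum_b([K_b,X],Y)K_b$ for $Y\in\g_1$, we get
\[
[Xt^{-1},v]=v'+\sum_b\delta_{[K_b,X]}(v)K_b\qquad\text{with }v'\in\cU(\cL_+).
\]
In $\BV(\BC)$, the same computation gives $Xt^{-1}v{\cdot}1=(v'-\frac14\delta_Xv){\cdot}1$. As $v$ is invariant, $[K_b,\delta_Xv]=\delta_{[K_b,X]}v$. Since $C=1/2$ on $\g_1$, it follows that
\[
[C,\delta_Xv]=2\sum_b\delta_{[K_b,X]}(v)K_b+\tfrac12\delta_Xv .
\]
Thus $D_Xv=v'-\frac14\delta_Xv$. Finally, $\g_1t^{-1}$ generates $\cL_-$.
\end{proof}

\begin{ex}\label{ex:cubic}
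Let $(\g,\g_0)=(\GR E6,\GR F4)$. Then $\g_1$ is the traceless part of the exceptional Jordan algebra. Let $P\in\cS^3(\g_1)^{\g_0}$ be the determinant and $v_P\in\cU(\cL_+)$ the symmetrisation of its copy in $\cS^3(\g_1t)$. By~\eqref{e:star}, the antipode commutes with $D_X$. It sends $v_P$ to $-v_P$, and $D_Xv_P$ has degree $2$ in $t$. Therefore $D_Xv_P\in\g_0t^2$. Since $\Hom_{\g_0}(\g_1,\g_0)=0$, we conclude that $v_P\in\cC$.
\end{ex}

{\bf Convention 2.} For $(\GR E6,\GR F4)$, we adjoin $v_P$ to $\cB$ and $\ev(v_P)$ to $\cA$. Both algebras remain commutative.

\begin{prop}\label{p:diag}
The algebra $\cB$ is diagonalisable on $V$.
\end{prop}
\begin{proof}
Choose a $\sigma$-stable compact real form of $\g$ and an invariant positive definite Hermitian form on $V$. Let $X^*=-\bar X$, and extend $*$ to an antilinear anti-automorphism of $\cU(\cL)$ by $(Xt^i)^*=X^*t^i$. By~\eqref{e:star}, $(D_Xv)^*=-D_{X^*}(v^*)$. Hence $\cC^*=\cC$, and each $v_z$ commutes with $v_z^*$. Also $v_P^*\in\BC v_P$. Thus $\cB$ is generated by commuting normal operators on $V$.
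\end{proof}

From now on, an {\it eigenspace\/} means a nonzero joint eigenspace of $\cB$ in $V$. It is a $\g_0$-module. The centre of $\cU(\g_0)$ separates the irreducible finite-dimensional $\g_0$-modules. Therefore $\cA$ has a simple spectrum on $V^{\n_0}$ if and only if every eigenspace is multiplicity-free.

\section{The top component of an eigenspace}\label{s:top}

\noindent
Let $\be$ be a $\sigma$-stable Borel subalgebra of $\g$ with a $\sigma$-stable Cartan subalgebra. Let $\g=\bigoplus\g(k)$ be the grading by height and $h\in\g_0(0)$ the grading element. Choose simple root vectors $e_\alpha$ so that $\sigma e_\alpha=-e_{\sigma\alpha}$ whenever $\sigma\alpha\ne\alpha$. Set $e=\sum e_\alpha=e_0+e_1$. Then $e_0$ is the sum of those $e_\alpha$ that lie in $\g_0$. The corresponding roots vanish on $\g_1(0)$, hence
\begin{equation}\label{e:A1}
[e_0,\g_1(0)]=0 .
\end{equation}

\begin{df}
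An element $q\in\g_1(k)$ with $k>0$ is {\it removable\/} if there is $y\in\g_0(k)$ such that
\begin{equation}\label{e:remov}
[y,e_0]=0\quad\text{and}\quad[y,e_1]=[e_0,q].
\end{equation}
For $(\GR E6,\GR F4)$, the differential $d_{e_1}P\in\g_1(2)$ is also called removable. We say that $\be$ is {\it admissible\/} if the removable elements span $\bigoplus_{k>0}\g_1(k)$.
\end{df}

\begin{lm}\label{l:adm}
The following Borel subalgebras are admissible.
\begin{itemize}
\item[\sf (i)] Any $\be$ with $e_0=0$. Such a $\be$ exists whenever $\g_1$ contains a regular element, in particular for $(\gt s\oplus\gt s,\gt s)$ and for the involutions of maximal rank.
\item[\sf (ii)] For $(\gt{sl}_{2n},\gt{sp}_{2n})$, and for $(\gt{sp}_{2n},\gt{sp}_n\oplus\gt{sp}_n)$ with $n$ even, the Borel subalgebra such that $e_0=e_{\alpha_n}$.
\item[\sf (iii)] For $(\GR F4,\GR B4)$ and $(\GR E6,\GR F4)$, where the nonzero weights of $\g_0(0)$ in $\g$ form a root system $\GR F4$, the Borel subalgebra such that $e_0$ is the sum of the two long simple root vectors.
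\end{itemize}
\end{lm}
\begin{proof}
If $[e_0,q]=0$, then $q$ is removable with $y=0$. This proves {\sf (i)}, and in the other cases we may work modulo the kernel of $\operatorname{ad}e_0$.

{\sf (ii)} Here $e$ is an upper triangular Jordan block, up to scaling of the entries, and $e_0$ is its $(n,n+1)$ entry. Therefore $(e_1+ae_0)^k=q_k+ay_k$ is linear in $a\in\BC$. Take any $k<n$ for $\gt{sl}_{2n}$ and an odd $k<n$ for $\gt{sp}_{2n}$. Then $q_k\in\g_1(k)$ and $y_k\in\g_0(k)$. Equations~\eqref{e:remov} hold because $q_k+ay_k$ commutes with $e_1+ae_0$. The only positive weight spaces of $\g_1$ not killed by $e_0$ are the lines of weights $\varepsilon_{n-k}-\varepsilon_n$, for the same values of $k$. It remains to note that the $(n-k,n)$ entry of $q_k=e_1^k$ is nonzero.

{\sf (iii)} We denote a root by its coefficients, with $\alpha_1,\alpha_2$ long. The nonzero weights of $\g_1$ are short roots. All of them occur for $\GR E6$, and those with an odd sum of the last two coefficients occur for $\GR F4$. The vector $e_1$ has components of weights $0010$ and $0001$. The first row of the table lists the positive weights of $\g_1$ whose weight spaces are not killed by $e_0$. The last two columns concern only $\GR E6$.
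\[
\begin{array}{c|cccc|cc}
q&0010&0110&0121&1121&0111&0011\\ \hline
y&e_0&1100&1111&1220&1110&\\
{[y,e_1]}&0110&1110&1121&1221&1111&
\end{array}
\]
In each of the first five columns, $y$ commutes with $e_0$, and both $[y,e_1]$ and $[e_0,q]$ are vectors of the indicated weight. They are nonzero, because the two weights being added have a negative scalar product. Hence $q$ is removable.

For the last column, the centraliser of the long root $\gt{sl}_3$ spanned by $\alpha_1,\alpha_2$ in the Jordan algebra is the algebra of $3\times3$ matrices, and $e_1$ is a regular nilpotent matrix in it. Hence $d_{e_1}P$ is a nonzero multiple of $e_1^2$, which has weight $0011$.
\end{proof}

\begin{thm}\label{t:top}
Let $\be$ be admissible, $E$ an eigenspace, and $a$ the largest eigenvalue of $h$ in $E$. Then the corresponding $h$-eigenspace $E_a$ is a line.
\end{thm}
\begin{proof}
{\sf (1)} {\it An auxiliary module.} The skew-symmetric form $\omega(X,Y)=(e_0,[X,Y])$ on $\g_1$ pairs the heights $k$ and $-1-k$. Let $\bar\g_1$ be the quotient of $\g_1$ by the kernel of $\omega$. By~\eqref{e:A1}, $\bar\g_1(0)=\bar\g_1(-1)=0$. Set
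\[
F=\cS\Bigl(\bigoplus_{k\le-2}\bar\g_1(k)\Bigr).
\]
For $X\in\g_1(k)$, let $\hat X$ be the multiplication by $X$ on $F$ if $k<0$, and the derivation $Y\mapsto\omega(X,Y)$ if $k\ge0$. Then $[\hat X,\hat Y]=\omega(X,Y)$. For each $r>0$, the formulae
\[
Xt\mapsto r\hat X+r^2(e_1,X),\qquad Xt^2\mapsto r^2(e_0,X),\qquad Xt^i\mapsto0\quad(i>2)
\]
make $F$ an $\cL_+$-module. Let $\pi_r$ be the action of $\cL_+$ on $V\otimes F$.

Give the generators of $F$ of height $k$ the {\it degree\/} $k+1$, and grade $V$ by $h$. All generators have negative degree, hence $N=(V\otimes F)_{\ge a}$ is finite-dimensional. For $X\in\g(k)$, the operator $\pi_r(Xt^i)$ has components of degrees $k$ and $k+1$ only. The first of them is $X\otimes1$ plus an operator that lowers the number of factors in $F$.

{\sf (2)} {\it Lifting of $E_a$.} Each $v\in\cB$ commutes with $h$. Therefore $\pi_r(v)$ does not lower the degree and preserves $N$. Its component of degree $0$ is $v\otimes1$ plus terms that lower the number of factors. Hence the composition factors of $N$ are the same as for the action $v\mapsto v\otimes1$, degree by degree.

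Let $N_r\subset N$ be the generalised eigenspace of $\pi_r(\cB)$ with the same eigenvalue as $E$. Since $(E\otimes F)\cap N=E_a\otimes1$, we have $N_r\cap N_{>a}=0$. The projection to $N/N_{>a}$ identifies $N_r$ with $E_a\otimes1$ as a $\cB$-module. Thus
\begin{itemize}
\item $\dim N_r=\dim E_a$, and $\cB$ acts on $N_r$ by scalars that do not depend on $r$;
\item any operator that commutes with $\pi_r(\cB)$ and strictly raises the degree kills $N_r$.
\end{itemize}
Choose a sequence $r\to\infty$ along which $N_r$ converges, in the Grassmannian of $N$, to a subspace $N_\infty$. We have to show that $\dim N_\infty\le1$.

{\sf (3)} {\it The inclusion $N_\infty\subset V\otimes1$.} Let $q$ and $y$ of height $k$ satisfy~\eqref{e:remov}. Then $\operatorname{ad}y$ preserves $\omega$. Hence there is a quadratic operator $\hat y$ on $F$ such that $[\hat y,\hat X]=\widehat{[y,X]}$. It is a combination of symmetrised products $\hat X\hat X'$, where $X,X'\in\bar\g_1$ have heights adding up to $k-1$. Such a product has degree $k$ if one of the heights is negative, and degree $k-1\ge2$ if both are positive. Therefore
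\[
R_r=y\otimes1+1\otimes(\hat y-r\hat q)
\]
strictly raises the degree. By~\eqref{e:remov}, $\omega(q,X)=-(e_1,[y,X])$ for $X\in\g_1$, and $(e_0,[y,X])=0$ for $X\in\g_0$. These equalities give
\[
[R_r,\pi_r(Xt^i)]=\pi_r([y,X]t^i)\qquad\text{for all }i>0.
\]
Since $\cB$ consists of $\g_0$-invariants, $R_r$ commutes with $\pi_r(\cB)$ and kills $N_r$. Dividing by $r$ and passing to the limit, we get $\hat qN_\infty=0$.

For $q=d_{e_1}P$, we have $P(e_1)=0$ and hence $\pi_r(v_P)=r^5\hat q+O(r^4)$. The eigenvalue of $v_P$ on $N_r$ is constant, so again $\hat qN_\infty=0$.

By admissibility, $N_\infty$ is killed by all partial derivatives on $F$. This proves the inclusion.

{\sf (4)} {\it The shift of argument.} On $V\otimes F$, the series $X(s)_+$ acts as
\[
\frac{X_0+s^{-1/2}X_1}{1-s}+rs^{-1/2}\hat X_1+r^2\bigl(e_0+s^{-1/2}e_1,X\bigr).
\]
Put $s=1-x/r^2$, with the branch of $s^{1/2}$ that is close to $1$. Then $r^{-2m}\partial^{(m-1)}X(s)_+$ tends to $x^{-m}X+\delta_{m,1}(e,X)$. By Lemma~\ref{l:formula}, for $S\in\gt z$ of conformal weight $d$,
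\[
r^{-2d}\,S(1-x/r^2)\longrightarrow\ev_{x,e}(S)\otimes1 .
\]
The operator on the left is a scalar on $N_r$. Hence $\mathcal F_e$ acts on $N_\infty\subset V$ by scalars, and Theorem~\ref{t:known}{\sf (i)} completes the proof.
\end{proof}

\section{The Weyl group symmetry of the spectrum}\label{s:weyl}

\noindent
Keep the $\sigma$-stable Borel subalgebra $\be$. Set $\te=\g_0(0)$ and $\n_0=\bigoplus_{k>0}\g_0(k)$. Let $R_0^+$, $\rho_0$, and $W_0$ be the positive roots, their half-sum, and the Weyl group of $\g_0$. Let $\Delta_0=\sum_{u\in W_0}\sgn(u)e^{u\rho_0}$ be the Weyl denominator. The reflections in all nonzero $\te$-weights of $\g$ generate a Weyl group $W\supset W_0$. The restriction map $\cS(\g)^\g\to\cS(\te)^W$ is onto, see~\cite[Sect.~6]{Sp}. Let $W_*$ be the stabiliser of $\rho_0$ in $W$.

\begin{thm}\label{t:weyl}
Let $E_\chi\subset V$ be the eigenspace of\/ $\gt Z$ with character $\chi$.
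\begin{itemize}
\item[\sf (i)] There is a $W_*$-invariant element $\gamma$ of the group ring of\/ $\te^*$ such that
\[
\Delta_0\ch E_\chi=\sum_{u\in W_0}\sgn(u)\,u\gamma .
\]
\item[\sf (ii)] All exponents occurring in $\Delta_0\ch E_\chi$ lie in one $W$-orbit.
\end{itemize}
\end{thm}

For $\eta\in\te^*$, let $M(\eta)=\cU(\n_0)1_\eta$ be the Verma module of $\g_0$ with {\it lowest\/} weight $\rho_0-\eta$. Then $\BM(\eta)=\BV(M(\eta))$ is freely generated by $1_\eta$ over $\cI=\n_0\oplus\cL_+$. The algebra $\gt Z$ acts on
\[
V[\eta]:=\Hom_{\cI}(\BM(\eta),V)\simeq V
\]
by operators that preserve the weight spaces $V_\lambda$ and depend polynomially on $\eta$. Let $V[\eta]_{\lambda,\chi}$ be the generalised $\chi$-eigenspace in $V_\lambda$, and set
\[
\gamma_\chi(\eta)=\sum_\lambda\dim V[\eta]_{\lambda,\chi}\;e^{\lambda+\eta}.
\]

The next lemma uses the mechanism that underlies the dynamical Weyl group, cf.~\cite{EV}. In the rest of this section, $\Hom$ means the sum of the $\te$-weight spaces.

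\begin{lm}\label{l:dyn}
For all $w\in W$ and $\eta\in\te^*$, one has $\gamma_\chi(w\eta)=w\gamma_\chi(\eta)$.
\end{lm}
\begin{proof}
The algebra $\hat\cL$ is the derived algebra of an affine Kac--Moody algebra~\cite[Chapter~8]{Kac}. Its positive Chevalley generators are the simple root vectors of $\g_0$ and $Yt$, where $Y$ is a lowest weight vector of $\g_1$. The reflections in their $\te$-weights generate $W$. It suffices to treat one generator $x_\beta$, of $\te$-weight $\beta$.

Let $h_\beta\in\hat\cL$ be the corresponding coroot. We claim that
\[
h_\beta1_\eta=(1-\langle\eta,\beta^\vee\rangle)1_\eta .
\]
This is clear if $x_\beta\in\g_0$. For $x_\beta=Yt$, we have $h_\beta=\beta^\vee+\frac1{2(\beta,\beta)}\mathbf 1$. The claim then amounts to $(\beta,\beta)-2(\rho_0,\beta)=1/2$, and the left-hand side is the value of $C$ on $\g_1$.

Suppose first that $m=\langle\eta,\beta^\vee\rangle$ is an integer larger than $|\langle\lambda,\beta^\vee\rangle|$ for all weights $\lambda$ of $V$. Then $x_\beta^m1_\eta$ generates a submodule $\BM(s_\beta\eta)\subset\BM(\eta)$. Let $\cI_\beta\subset\cI$ be the nilradical of the minimal parabolic subalgebra containing the $\gt{sl}_2$ attached to $x_\beta$. The space
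\[
T(\eta)=\Hom_{\cI_\beta}(\BM(\eta),V)=\Hom(\BC[x_\beta]1_\eta,V)
\]
has finite-dimensional weight spaces and carries commuting actions of $\gt Z$ and $\te+\gt{sl}_2$. On a vector of weight $\xi-\rho_0$, the element $h_\beta$ acts as $\langle\xi,\beta^\vee\rangle-1$. The operator $x_\beta$ is surjective on $T(\eta)$, with kernel $V[\eta]$. Hence the generalised $\chi$-eigenspace satisfies
\[
e^{\rho_0}(1-e^{-\beta})\ch T(\eta)_\chi=\gamma_\chi(\eta),
\]
and similarly for $s_\beta\eta$. The restriction $T(\eta)\to T(s_\beta\eta)$ is onto and has a finite-dimensional kernel. By the character formula for $\gt{sl}_2$, the difference $\gamma_\chi(\eta)-\gamma_\chi(s_\beta\eta)$ changes sign under $s_\beta$. Its two terms are supported on opposite sides of the wall of $\beta$. Thus $\gamma_\chi(s_\beta\eta)=s_\beta\gamma_\chi(\eta)$.

This equality for all $\chi$ means that each $z\in\gt Z$ has the same characteristic polynomial on $V[\eta]_\lambda$ and on $V[s_\beta\eta]_{s_\beta\lambda}$. That is a polynomial identity in $\eta$, and we have proved it on a Zariski dense set.
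\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weyl}]
{\sf (i)} The module $\Hom(M(\eta),V)$ has no higher $\n_0$-cohomology, and its $\n_0$-invariants are $V[\eta]$. Its generalised $\chi$-eigenspace is a direct summand and therefore has character $\gamma_\chi(\eta)/\Delta_0$. The Bernstein--Gelfand--Gelfand resolution of the trivial $\g_0$-module consists of the modules $M(u\rho_0)$ with $u\in W_0$. Applying $\Hom(-,V)$ gives an exact sequence of $\gt Z$-modules. Hence
\[
\Delta_0\ch E_\chi=\sum_{u\in W_0}\sgn(u)\gamma_\chi(u\rho_0).
\]
By Lemma~\ref{l:dyn}, the element $\gamma=\gamma_\chi(\rho_0)$ has the required properties.

{\sf (ii)} As $s\to\infty$, the operator $s^m\partial^{(m-1)}L_X(s)$ on $\Hom(M,V)$ tends to $(-1)^m$ times the natural action of $X_0$, see~\eqref{e:Xplus}. Let $\deg H=d$. By Lemma~\ref{l:formula}, $s^dS_H(s)$ tends to the action of an element of $\cU(\g_0)$ that does not depend on $M$ and $V$. This element has $\te$-weight zero and degree at most $d$, and its term of degree $d$ is $(-1)^dH|_{\g_0}$. On an $\n_0$-invariant vector of weight $\xi-\rho_0$, it acts as a scalar $p_H(\xi)$. Here $p_H$ is a polynomial of degree at most $d$, with term of degree $d$ equal to $(-1)^dH|_\te$.

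Lemma~\ref{l:dyn} for the trivial module $V$ shows that $p_H$ is $W$-invariant. By induction on the degree, the polynomials $p_H$ generate $\cS(\te)^W$. If $\xi-\rho_0$ is a highest weight of $E_\chi$, then all values $p_H(\xi)$ are determined by $\chi$. Hence so is the orbit $W\xi$.
\end{proof}

\begin{rmk}
If $\sigma$ is inner, then $\cI$ is isomorphic to the positive nilpotent subalgebra of the untwisted loop algebra. The symbols of the operators on $V[\eta]$ are then the bi-homogeneous components of invariants for a $2$-splitting of $\g$ into a Borel subalgebra and the opposite nilradical. Together with $\te$, they generate the algebra $\cZ_{\langle\be,\gt u_-\rangle}$ of~\cite{PY2}. The operators themselves are trigonometric Gaudin Hamiltonians, cf.~\cite{IKR}.
\end{rmk}

\section{The multiplicities for basic pairs}\label{s:ineq}

\noindent
A pair with semisimple $\g_0$ is called {\it basic\/} if it occurs in the following list:
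\begin{itemize}
\item[\sf (I)] $(\gt s\oplus\gt s,\gt s)$, $(\gt{sl}_{2n+1},\gt{so}_{2n+1})$, $(\gt{sl}_{2n},\gt{sp}_{2n})$, $(\GR E6,\GR F4)$;
\item[\sf (II)] $(\gt{sl}_{2n},\gt{so}_{2n})$, $(\gt{so}_{2n+1},\gt{so}_n\oplus\gt{so}_{n+1})$;
\item[\sf (III)] $(\GR G2,\GR A1{+}\GR A1)$, $(\GR F4,\GR B4)$, $(\GR E6,\GR C4)$;
\item[\sf (IV)] $(\gt{so}_{2n},\gt{so}_n\oplus\gt{so}_n)$, $(\gt{sp}_{4m},\gt{sp}_{2m}\oplus\gt{sp}_{2m})$, $(\GR E8,\GR D8)$.
\end{itemize}
Each of them is covered by Lemma~\ref{l:adm}, and we use the admissible Borel subalgebra given there. Let $\rho$ be the half-sum of its roots, restricted to $\te$. For $w\in W$, set
\[
\theta(w)=\operatorname{sign}\prod_{\alpha\in R_0^+}(w\rho,\alpha).
\]

\begin{lm}\label{l:signs}
In case {\sf (IV)}, we have $\theta(vu)=\sgn(u)$ for $v\in W_*$ and $u\in W_0$. If $w\notin W_*W_0$, then $\sum_{v\in W_*}\theta(vw)=0$.
\end{lm}
\begin{proof}
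Consider first a root system of type $\GR A{2m-1}$ or $\GR E8$, and let $R_0$ consist of the roots of even height. Since $\rho-w\rho$ is the sum of the positive roots $\alpha$ with $(w\rho,\alpha)<0$, we have
\[
\theta(w)=\sgn(w)(-1)^{\operatorname{ht}(\rho-w\rho)}.
\]
Let $\beta_1,\dots,\beta_l$ be the positive roots orthogonal to $\rho_0$. Their reflections generate $W_*$. They do not lie in $R_0$, so their heights are odd. They are pairwise orthogonal, for otherwise some $\beta_i\pm\beta_j$ would be a root in $R_0$ orthogonal to $\rho_0$. Hence $\theta(s_{\beta_i}w)=-(-1)^{\langle w\rho,\beta_i^\vee\rangle}\theta(w)$ and
\[
\sum_{v\in W_*}\theta(vw)=\theta(w)\prod_{i=1}^l\bigl(1-(-1)^{\langle w\rho,\beta_i^\vee\rangle}\bigr).
\]
Let $\Omega$ be the set of $w$ such that all $\langle w\rho,\beta_i^\vee\rangle$ are odd. It contains $W_*W_0$, because $W_0$ preserves the parity of heights. Both assertions will follow from the equality $\Omega=W_*W_0$.

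\textbullet\quad For $\GR A{2m-1}$, we have $\beta_i=\varepsilon_{2i-1}-\varepsilon_{2i}$ and may take $\rho=(2m,\dots,1)$. If $w\in\Omega$, then each pair of places $\{2i-1,2i\}$ in $w\rho$ contains one even and one odd number. Some $v\in W_*$ puts all even numbers in odd places, and then $vw\in W_0$.

\textbullet\quad For $\GR E8$, we have $\rho_0=(7,6,\dots,0)$ in the standard coordinates of $\GR D8$. The roots $\beta_i$ correspond to the splittings of $\{1,\dots,7\}$ into two parts with equal sums. The part containing $7$ is $\{7,6,1\}$, $\{7,5,2\}$, $\{7,4,3\}$, or $\{7,4,2,1\}$, so $l=4$. Let $Q$ be the root lattice. The $\beta_i$ are part of a system of simple roots, hence they span a Lagrangian subspace of $Q/2Q$. If $w\in\Omega$, then $w\rho-\rho$ is orthogonal to this subspace and therefore lies in it. Since $s_{\beta_i}w\rho\equiv w\rho+\beta_i$, there is $v\in W_*$ with $vw\rho\equiv\rho\pmod{2Q}$. Then $vw$ preserves $R_0$, and the stabiliser of $\GR D8$ in $W(\GR E8)$ is $W_0$.

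This settles $(\GR E8,\GR D8)$. For the classical pairs, $W=S_{2m}\ltimes\Sigma$ is of type $\GR B{2m}$, $\GR C{2m}$, or $\GR D{2m}$, where $\Sigma$ consists of sign changes. Moreover, $\varepsilon_i\pm\varepsilon_j\in R_0$ if and only if $i\equiv j\pmod2$. Mark the objects for $\GR A{2m-1}$ with a prime. Then
\[
\theta(\tau d)=\theta'(\tau)\sgn(d)\qquad\text{for }\tau\in S_{2m},\ d\in\Sigma .
\]
In types {\sf B} and {\sf C}, $W_*=W_*'$ and $W_0=W_0'\Sigma$. In type {\sf D}, $W_*=W_*'\times\langle d_0\rangle$ and $\langle d_0\rangle W_0=W_0'\Sigma$, where $d_0$ changes the last two signs. In all three types, $W_*W_0=W_*'W_0'\Sigma$, and the lemma follows from the case of $\GR A{2m-1}$.
\end{proof}

\begin{thm}\label{t:basic}
For a basic pair, every eigenspace $E$ is a multiplicity-free $\g_0$-module.
\end{thm}
\begin{proof}
By Theorem~\ref{t:weyl}{\sf (ii)}, the exponents of $\Delta_0\ch E$ lie in $W\xi$ for some $\xi$ that is dominant with respect to $\be$. By Theorem~\ref{t:top}, the constituent of $E$ with the largest $h$-eigenvalue occurs once.

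In case {\sf (I)}, $W=W_0$. Hence $E$ is isotypic, and we are done.

In case {\sf (II)}, $E$ has at most two non-isomorphic constituents, and they differ by the outer automorphism of the even orthogonal factor of $\g_0$. For $\gt{sl}_{2n}$, this holds because $[W:W_0]=2$. For $\gt{so}_{2n+1}$, let $\lambda$ be a weight of $V$. The coordinates of $\lambda+\rho_0$ belonging to one factor of $\g_0$ lie in $\BZ$, and the others lie in $\frac12+\BZ$. Which factor is which depends only on $V$. So the $W$-orbit determines each group of coordinates up to order and signs, as claimed. For both pairs, the outer automorphism is induced by an inner automorphism of $\g$ that commutes with $\sigma$. The latter fixes $\cB$ and so preserves $E$. Hence all constituents of $E$ have the same multiplicity, which must be $1$.

In cases {\sf (III)} and {\sf (IV)}, let $f(w)$ and $g(w)$ be the coefficients of $e^{w\xi}$ in $\Delta_0\ch E$ and in the element $\gamma$ of Theorem~\ref{t:weyl}{\sf (i)}. Then
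\begin{equation}\label{e:fg}
f(w)=\sum_{u\in W_0}\sgn(u)g(uw),\qquad g(vw)=g(w)\quad\text{for }v\in W_* .
\end{equation}
By the Weyl character formula, the numbers $|f(w)|=\theta(w)f(w)$ are the multiplicities in $E$. Since $\langle w\xi,h\rangle\le\langle\xi,h\rangle$ for all $w$, Theorem~\ref{t:top} gives $f(1)\le1$. It remains to prove that
\begin{equation}\label{e:ineq}
|f(w)|\le f(1)\qquad\text{for all }w\in W.
\end{equation}

In case {\sf (III)}, $[W:W_0]=3$. The cosets are represented by $1$ and the two simple reflections $s',s''$ that are not in $W_0$. Here $\theta(s')=\theta(s'')=1$. The group $W_*$ contains a reflection. Indeed, $\rho_0$ is a short root for $\GR G2$. For $\GR B4$ and $\GR C4$, it equals $\frac12(7,5,3,1)$ and $(4,3,2,1)$, respectively, and is orthogonal to a root proportional to $(1,-1,-1,1)$. By~\eqref{e:fg}, $\sum_w\sgn(w)f(w)=0$. This says that $f(1)=f(s')+f(s'')$, and all three terms are non-negative.

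In case {\sf (IV)}, note that $W_*\cap W_0=\{1\}$. By~\eqref{e:fg} and Lemma~\ref{l:signs},
\begin{equation}\label{e:sum}
\sum_{w\in W}\theta(w)f(w)=|W_0|\sum_{w\in W}\theta(w)g(w)=|W_0|\,|W_*|\,f(1).
\end{equation}
This computation uses only~\eqref{e:fg}, which is preserved by right translations of $f$ and $g$. Hence, for any $w'\in W$,
\[
|W_0|\,|W_*|\,|f(w')|=\Bigl|\sum_{w}\theta(w)f(ww')\Bigr|\le\sum_{w}|f(w)|=\sum_w\theta(w)f(w).
\]
Together with~\eqref{e:sum}, this proves~\eqref{e:ineq}.
\end{proof}

\begin{rmk}
Summing~\eqref{e:ineq} over the eigenspaces gives an inequality for branching multiplicities in cases {\sf (III)} and {\sf (IV)}. For a dominant $\xi$, no $\g_0$-module with highest weight in $W\xi-\rho_0$ occurs in $V$ more often than the one with highest weight $\xi-\rho_0$. The analogue for $\gt{gl}_{2m}\supset\gt{gl}_m\oplus\gt{gl}_m$ is a conjecture of Fomin, Fulton, Li, and Poon, proved in~\cite{LPP}. The analogue of~\eqref{e:sum} for that pair is a known identity for Schur functions, see~\cite{Fu}.
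\end{rmk}

\section{The simplicity of the spectrum}\label{s:end}

\subsection{Passing to a Levi subalgebra}
Let $(\tilde\g,\tilde\g_0)$ be a basic pair and $x\in\tilde\g_0$ a semisimple element with real eigenvalues. Suppose that $\tilde\g^x=\g\oplus\gt c$, where $\g$ is simple, $\gt c$ is the centre, and $\g_0=\g\cap\tilde\g_0$ is a proper semisimple subalgebra of $\g$. Then we say that $(\g,\g_0)$ is a {\it descendant\/} of $(\tilde\g,\tilde\g_0)$.

\begin{prop}\label{p:desc}
If $(\g,\g_0)$ is a descendant of a basic pair and its involution is good, then $\cA$ has a simple spectrum on $V^{\n_0}$.
\end{prop}
\begin{proof}
Mark the objects for $\tilde\g$ with a tilde. Let $\gt u$ be the sum of the positive eigenspaces of $\operatorname{ad}x$. Choose an irreducible $\tilde\g$-module $\tilde V$ with $\tilde V^{\gt u}\simeq V$ as a $\g$-module. For a $\sigma$-stable subalgebra $\gt a\subset\tilde\g$, write $\cL(\gt a)$ for its twisted loop algebra. Consider the homomorphism
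\[
\psi\colon\cU(\tilde\cL)^x\to\cU(\cL(\tilde\g^x))\to\cU(\cL).
\]
The first arrow is the Harish-Chandra projection modulo the left ideal generated by $\cL(\gt u)$. The second replaces the elements of $\cL(\gt c)$ with the scalars by which they act on $\tilde V^{\gt u}$. An element $v\in\tilde\cB$ acts on $\tilde V^{\gt u}$ as $\psi(v)\in\cU(\cL_+)^{\g_0}$.

We claim that $\psi(v)\in\cC$. The expression $[C,\delta_Xv]$ does not change when the invariant form is rescaled, so we may use on $\g$ the Killing form of $\tilde\g$. An element $X\in\g_1$ is orthogonal to $\gt u$ and $\gt c$, hence $\delta_X$ commutes with $\psi$. Next, $\psi(\tilde C)-C$ is a $\g_0$-invariant element of $\BC\oplus\g_0$, hence a scalar. Therefore $D_X\psi(v)=\psi(\tilde D_Xv)=0$, and the claim follows from Lemma~\ref{l:star}.

Thus $\ev\psi(v)\in\cU(\g)^{\g_0}$ commutes with $\cA$. By Proposition~\ref{p:gr}, it belongs to $\cA$. Take $\tilde\n_0=\n_0\oplus(\gt u\cap\tilde\g_0)$. Each weight space of $V^{\n_0}$ lies in a single weight space of $\tilde V^{\tilde\n_0}$, on which $\tilde\cB$ has a simple spectrum by Theorem~\ref{t:basic}. Different weight spaces of $V^{\n_0}$ are separated by the centre of $\cU(\g_0)$.
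\end{proof}

\subsection{The case of a non-trivial centre}\label{ss:herm}
\begin{prop}\label{p:herm}
Suppose that $\g_0=\g^\mu$. For all $c$ outside a countable set, $\cA$ has a simple spectrum on $V^{\n_0}$ for every $V$.
\end{prop}
\begin{proof}
Here $L_X(s)=X(s)_++c(\mu,X)/s$ on $V$. Since $\sigma$ is inner, it fixes $\gt z$, and $S(s)$ is rational in $s$. By Lemma~\ref{l:formula}, $c^{-d}S(1-x/c)$ tends to $\ev_{x,\mu}(S)$ as $c\to\infty$.

Fix a weight space of $V^{\n_0}$. By Theorem~\ref{t:known}{\sf (ii)}, some polynomial in finitely many operators $\ev_{x,\mu}(S)$ has distinct eigenvalues on it. The same polynomial in the operators $c^{-d}S(1-x/c)$ lies in the image of $\cA$ and depends rationally on $c$. Hence it has distinct eigenvalues for all but finitely many $c$. There are only countably many modules $V$ and weights.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{t:basic}, Proposition~\ref{p:herm}, and the classification of symmetric pairs, only the following pairs remain. Their involutions are good, and each is a descendant of a basic pair, so Proposition~\ref{p:desc} applies.

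\textbullet\quad $(\gt{so}_{p+q},\gt{so}_p\oplus\gt{so}_q)$ with $p<q-1$ and $p\ne2$. Choose $k$ with $p+2k\in\{q-1,q\}$. Take the basic pair $(\gt{so}_{p+q+2k},\gt{so}_{p+2k}\oplus\gt{so}_q)$ and a generic $x$ with real eigenvalues in a Cartan subalgebra of $\gt{so}_{2k}\subset\gt{so}_{p+2k}$.

\textbullet\quad $(\gt{sp}_{2p+2q},\gt{sp}_{2p}\oplus\gt{sp}_{2q})$ with $p<q$. It descends from $(\gt{sp}_{4q},\gt{sp}_{2q}\oplus\gt{sp}_{2q})$ in the same way.

\textbullet\quad $(\GR E7,\GR A7)$ and $(\GR E6,\GR A5{+}\GR A1)$. For these pairs, as for $(\GR E8,\GR D8)$, the involution acts as $-1$ on all simple root vectors of a suitable Borel subalgebra. So they arise from the standard Levi subalgebras of $\GR E8$.

\textbullet\quad $(\GR E7,\GR D6{+}\GR A1)$. Take the pair $(\GR E8,\GR D8)$ and let $x$ be a coroot of $\GR D8$.
\end{proof}

\subsection{Bases of Gelfand--Tsetlin type}
For a symmetric pair of reductive Lie algebras, let $\cA$ be generated by the algebras attached to its indecomposable factors and the centres of both enveloping algebras. Applying the Main Theorem at each step of a chain, we obtain the following.

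\begin{cl}
Let $\g=\g^{(0)}\supset\g^{(1)}\supset\dots\supset\g^{(m)}$ be a chain of symmetric subalgebras with $\g^{(m)}$ abelian. Suppose that no step has $(\GR F4,\GR C3{+}\GR A1)$ or $(\GR E8,\GR E7{+}\GR A1)$ as a factor, and choose the parameters as in the Main Theorem. Then the algebras $\cA$ of all steps generate a commutative subalgebra of\/ $\cU(\g)$ with a simple spectrum on every irreducible finite-dimensional $\g$-module. Its eigenbasis is compatible with a decomposition into irreducible $\g^{(i)}$-modules for each $i$. Every semisimple Lie algebra has such a chain.
\end{cl}

\begin{rmk}\label{r:open}
For the two excluded pairs, $\cA$ is still diagonalisable and Theorem~\ref{t:weyl} holds. For $(\GR F4,\GR C3{+}\GR A1)$, Theorem~\ref{t:top} also applies. It gives a simple spectrum on the weight space $V^{\n_0}_\lambda$ whenever $\lambda+\rho_0$ is dominant for a Borel subalgebra with $e_0=0$. However, we have no substitute for~\eqref{e:ineq} in either case. Proposition~\ref{p:desc} is not available, because $\GR F4$ and $\GR E8$ are not factors of Levi subalgebras in larger simple Lie algebras.
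\end{rmk}

\begin{thebibliography}{HKRW}

\bibitem[EV]{EV} P.~Etingof and A.~Varchenko. Dynamical Weyl groups and applications, {\it Adv. Math.}, {\bf 167} (2002), 74--127.

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel. Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras, {\it Int. J. Mod. Phys.~A}, {\bf 7}, Suppl.~1A (1992), 197--215.

\bibitem[FFR]{FFR} B.~Feigin, E.~Frenkel, and L.~Rybnikov. Opers with irregular singularity and spectra of the shift of argument subalgebra, {\it Duke Math. J.}, {\bf 155} (2010), 337--363; arXiv:0712.1183.

\bibitem[Fu]{Fu} M.~Fulmek. A Schur function identity, {\it J. Combin. Theory Ser.~A}, {\bf 77} (1997), 177--180.

\bibitem[HKRW]{HKRW} I.~Halacheva, J.~Kamnitzer, L.~Rybnikov, and A.~Weekes. Crystals and monodromy of Bethe vectors, {\it Duke Math. J.}, {\bf 169} (2020), 2337--2419; arXiv:1708.05105.

\bibitem[IKR]{IKR} A.~Ilin, J.~Kamnitzer, and L.~Rybnikov. Gaudin models and moduli space of flower curves, arXiv:2407.06424.

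\bibitem[K]{Kac} V.~Kac. {\it Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[LV]{LV} S.~Lacroix and B.~Vicedo. Cyclotomic Gaudin models, Miura opers and flag varieties, arXiv:1607.07397.

\bibitem[LPP]{LPP} T.~Lam, A.~Postnikov, and P.~Pylyavskyy. Schur positivity and Schur log-concavity, {\it Amer. J. Math.}, {\bf 129} (2007), 1611--1622.

\bibitem[Li]{Li} H.~Li. Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, {\it Contemp. Math.}, {\bf 193} (1996), 203--236.

\bibitem[MTV]{MTV} E.~Mukhin, V.~Tarasov, and A.~Varchenko. Schubert calculus and representations of the general linear group, {\it J. Amer. Math. Soc.}, {\bf 22} (2009), 909--940.

\bibitem[PY1]{PY1} D.~Panyushev and O.~Yakimova. Poisson-commutative subalgebras of $\cS(\g)$ associated with involutions, arXiv:1809.00350.

\bibitem[PY2]{PY2} D.~Panyushev and O.~Yakimova. Compatible Poisson brackets associated with $2$-splittings and Poisson commutative subalgebras of $\cS(\g)$, {\it J. London Math. Soc.}, {\bf 103} (2021).

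\bibitem[R]{Ry} L.~Rybnikov. A proof of the Gaudin Bethe Ansatz conjecture, arXiv:1608.04625.

\bibitem[S]{Sp} T.\,A.~Springer. Regular elements of finite reflection groups, {\it Invent. Math.}, {\bf 25} (1974), 159--198.

\bibitem[VY]{VY} B.~Vicedo and C.~Young. Cyclotomic Gaudin models: construction and Bethe ansatz, {\it Comm. Math. Phys.}, {\bf 343} (2016), 971--1024; arXiv:1409.6937.

\end{thebibliography}
\end{document}
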